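# A short proof of Ogata's characterization of asymmetric gapped spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ogata proved that a spin chain satisfying five qualitative conditions has the same bulk and edge ground states as the parent Hamiltonian of a tuple of matrices in her ClassA, and that the finite-volume ground projections of the two are exponentially close. We give a short, self-contained proof. The main observation is that the length-$l$ products of the edge matrices span $\mathcal Rz^l$, for a fixed algebra $\mathcal R$ and an invertible matrix $z$. All the relations defining ClassA then hold in a Jordan basis for $z$.

## 1. The theorem

### Hypotheses

Each site of $\mathbb Z$ carries $\mathbb C^n$, with $n\ge2$. Let $\mathcal A_I$ be the observable algebra of $I\subset\mathbb Z$, and let $\tau_x$ be translation. Fix $0\le h\in\mathcal A_{[0,m-1]}$. Put $h_x=\tau_x(h)$ and $H_N=\sum_{x=0}^{N-m}h_x$, and let $G_N$ be the projection onto $\ker H_N\subset(\mathbb C^n)^{\otimes N}$.

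Let $\mathcal S_R(H)$, $\mathcal S_L(H)$, $\mathcal S_{\mathbb Z}(H)$ be the sets of weak\* limit points of finite-interval ground states on $[0,\infty)$, $(-\infty,-1]$, $\mathbb Z$. If $G_N\ne0$ for all large $N$, each set consists exactly of the states that vanish on every $h_x$ supported in its region. Indeed, limit points have this property, and a state with this property restricts to a ground state on every interval.

- **(A1)** $1\le\operatorname{rank}G_N\le d_1$ for all large $N$.
- **(A2)** $H_N\ge\gamma(1-G_N)$ for some $\gamma>0$ and all large $N$.
- **(A3)** $\mathcal S_{\mathbb Z}(H)$ consists of one state $\omega_\infty$, which is therefore translation invariant.
- **(A4)** There are factor states $\omega_R\in\mathcal S_R(H)$, $\omega_L\in\mathcal S_L(H)$ and numbers $\varepsilon_k\to0$ such that, for all large $N$, all $l\le N$ and all $A\in\mathcal A_{[0,l-1]}$,
$$\Big|\frac{\operatorname{Tr}G_NA}{\operatorname{Tr}G_N}-\omega_R(A)\Big|\le\varepsilon_{N-l}\|A\|,\qquad \Big|\frac{\operatorname{Tr}G_N\tau_{N-l}(A)}{\operatorname{Tr}G_N}-\omega_L(\tau_{-l}A)\Big|\le\varepsilon_{N-l}\|A\|.$$
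Moreover, the nonzero eigenvalues of the density matrices of $\omega_R$ on $[0,l-1]$ and of $\omega_L$ on $[-l,-1]$ are at least some $\kappa>0$, uniformly in $l$.
- **(A5)** Every $\psi\in\mathcal S_R(H)$ satisfies $\|\psi-\psi\circ\tau_l\|<2$ for some $l\ge1$. The same holds for $\mathcal S_L(H)$ with $\tau_{-l}$.

These are the hypotheses of [2], except that [2] also requires $\varepsilon_k$ to decay exponentially.

### Matrix products

Identify $(\mathbb C^n)^{\otimes l}$ with the space $F_l$ of homogeneous degree-$l$ polynomials in noncommuting variables $t_1,\dots,t_n$. The words $t_\alpha$ of length $l$ are the standard orthonormal basis, and multiplication is the tensor product. For an $n$-tuple $v$ of matrices, put $v_\alpha=v_{\alpha_1}\cdots v_{\alpha_l}$ and
$$\mathcal K_l(v)=\{f(v):f\in F_l\},\qquad J_l(v)=\{f\in F_l:f(v)=0\},\qquad T_v(X)=\sum_\mu v_\mu Xv_\mu^*.$$
For the Hilbert–Schmidt norm $\|\cdot\|_2$, the adjoint of $f\mapsto f(v)$ is
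$$\Gamma_l(X)=\sum_{|\alpha|=l}\operatorname{Tr}(Xv_\alpha^*)\,t_\alpha .$$
Let $G_{l,v}$ be the projection onto $\operatorname{Ran}\Gamma_l=J_l(v)^\perp$. Its rank is $\dim\mathcal K_l(v)$. The *parent Hamiltonian* $H^{m_1,v}$ is defined by the interaction $1-G_{m_1,v}$.

### ClassA

We recall the definition from [1]. Consider matrices indexed by $\{-k_R,\dots,k_L\}$, where $k_R,k_L\ge0$, with matrix units $E_{ij}$. Put $P_R=\sum_{i\le0}E_{ii}$ and $P_L=\sum_{i\ge0}E_{ii}$. The *data* are:

- a diagonal matrix $\Lambda=\operatorname{diag}(\lambda_i)$ with $\lambda_0=1$ and
$$0<|\lambda_{-k_R}|\le\dots\le|\lambda_{-1}|<1,\qquad 0<|\lambda_{k_L}|\le\dots\le|\lambda_1|<1;$$
- a strictly upper triangular $Y$ with $Y\Lambda=\Lambda Y$ and $P_RYP_L=0$;
- strictly upper triangular matrices $D_a=P_RD_aP_R$ $(1\le a\le k_R)$ and $D'_b=P_LD'_bP_L$ $(1\le b\le k_L)$, such that the span of each family is closed under multiplication. (In [1], $D'_b$ is called $G_b$.)

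With $Z=\Lambda(1+Y)$, the data must satisfy, for all $l\ge1$,
$$D_aE_{00}=E_{-a,0},\qquad \Lambda D_a=\lambda_{-a}D_a\Lambda,\qquad Z^lD_a=\sum_{a'=1}^{k_R}(Z^l)_{-a',-a}D_{a'}Z^l,\tag{1}$$
$$E_{00}D'_b=E_{0,b},\qquad D'_b\Lambda=\lambda_b\Lambda D'_b,\qquad D'_bZ^l=\sum_{b'=1}^{k_L}(Z^l)_{b,b'}Z^lD'_{b'}.\tag{2}$$
Let $\mathcal D=\operatorname{span}\{1,D_a,D'_b,E_{-a,b}\}$. A tuple $B$ is in **ClassA** if $T_B$ has spectral radius $1$ and, for some $n_0\ge1$ and some data,
$$B_\mu\in M_{n_0}\otimes\mathcal DZ,\qquad \mathcal K_l(B)=M_{n_0}\otimes\mathcal DZ^l\quad\text{for all }l\ge l_B.\tag{3}$$
Here $l_B\ge1$ is finite and chosen minimal.

For any data, $D_aD'_b=E_{-a,b}$ and $D'_bD_a=0$, and the $E_{-a,b}$ span an ideal of the upper triangular matrices. With (1) and (2), this shows that $\mathcal D$ is an algebra and $Z\mathcal DZ^{-1}=\mathcal D$. The map $X\mapsto P_RXP_L$ sends the listed generators of $\mathcal D$ to distinct matrix units, so they are independent. Hence the first condition in (3) alone implies, for all $l$,
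$$\mathcal K_l(B)\subset M_{n_0}\otimes\mathcal DZ^l,\quad\text{a space of dimension } d:=n_0^2(k_R+1)(k_L+1).\tag{4}$$
In particular, for $B$ in ClassA the numbers $d$ and $l_B$ depend only on $B$.

**Theorem.** *Assume (A1)–(A5). There is $B$ in ClassA such that:*

1. *for every $m_1\ge2l_B$ and $\#\in\{L,R,\mathbb Z\}$, we have $\mathcal S_\#(H)=\mathcal S_\#(H^{m_1,B})$;*
2. *$\|G_N-G_{N,B}\|\le Cs^N$ for some $C>0$, $0<s<1$ and all large $N$.*

Taking $m_1\ge\max\{2l_B,\log(d+1)/\log n\}$ gives the main theorem of [2] (Theorem 1.2) in full.

### Previous work and what is new

Fannes, Nachtergaele and Werner [3, 4] developed the theory of injective tuples, which is the case $k_R=k_L=0$. Matsui [5, 6] obtained matrix product representations of bulk ground states under (A1). The theorem above is Ogata's [2], and hers is the only proof I know. It takes more than thirty lemmas. It also uses Arveson's theorem on endomorphisms, uniqueness of minimal finitely correlated representations, Perron–Frobenius theory for completely positive maps, and the main theorem of [1], including the spectral gap of $H^{m_1,B}$. Spans of products of general non-semisimple tuples have since been studied, for other purposes, in [8].

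The contribution here is a simpler proof that uses none of these results. There are three main changes.

- **The normal form is obtained directly (§4).** We use (A5) to invert one matrix, and then divide by it. This replaces the composition series, the periodicity analysis, the successive gauge transformations and the reordering argument of [2, §§3, 4, 6].
- **Gluing is a dimension count (§5).** This replaces the inductions of [2, §7].
- **A rank bound replaces the gap of the parent Hamiltonian (§6).** This also removes the need for a rate in (A4).

The edge representation in §3 follows the ideas of Matsui and Ogata. From [2] we also keep the use of $\kappa$ to prove injectivity, the form of the glued tuple, and the use of (A2) to compare projections. Dividing by an invertible homogeneous element is a standard device for graded rings.

Beyond linear algebra, we use only textbook facts on C\*-algebras [9, §§2.3–2.4], chiefly the following. A state dominated by a multiple of a factor state is quasi-equivalent to it. Quasi-equivalent irreducible representations are unitarily equivalent. The normal states of an irreducible representation correspond isometrically to density matrices.

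Below, $C$ denotes constants independent of all lengths.

## 2. Two standard lemmas

Call $v$ *mixing* if $T_v^l$ converges to a map of rank one. Equivalently, $1$ is an algebraically simple eigenvalue of $T_v$ and all other eigenvalues have modulus less than $1$. The convergence is then exponential. The next two lemmas are standard (compare [3, 4, 7]), and we include their proofs.

**Lemma 1.** *Suppose $T_v^l(X)\to\operatorname{Tr}(\sigma X)e$ for all $X$, where $e,\sigma\ge0$ have support projections $P,Q$. Then $\sup_l\|\Gamma_l\|<\infty$, and for all large $l$ and all $X=PXQ$:*

*(a) $\|X\|_2\le C\|\Gamma_lX\|$;*

*(b) $X=Pf(v)Q$ for some $f\in F_l$ with $\|f\|\le C\|X\|_2$.*

*Proof.* For $X=|\xi\rangle\langle\eta|$ and any vector $\zeta$,
$$(\Gamma_l^*\Gamma_lX)\zeta=T_v^l(|\zeta\rangle\langle\eta|)\,\xi\longrightarrow eX\sigma\zeta .$$
So $\Gamma_l^*\Gamma_l$ converges to $X\mapsto eX\sigma$, and is bounded. Let $\Delta_l$ be the restriction of $\Gamma_l$ to $\{X=PXQ\}$. Then $\Delta_l^*f=Pf(v)Q$, and $\Delta_l^*\Delta_l$ has an invertible limit. This gives (a). For (b), take $f=\Delta_l(\Delta_l^*\Delta_l)^{-1}X$. ∎

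**Lemma 2.** *Let $w,w'$ be mixing tuples with $J_k(w)=J_k(w')$ for all $k$. Suppose $\mathcal K_l(w)$ and $\mathcal K_l(w')$ are full matrix algebras for all large $l$. Then $w'_\mu=cSw_\mu S^{-1}$ for some invertible $S$ and some $|c|=1$.*

*Proof.* The maps $\phi_k:\mathcal K_k(w)\to\mathcal K_k(w')$, $f(w)\mapsto f(w')$, are linear bijections with $\phi_{k+l}(XX')=\phi_k(X)\phi_l(X')$. For large $l$,
$$\phi_l(1)\phi_l(X)=\phi_{2l}(X)=\phi_l(X)\phi_l(1),$$
so $\phi_l(1)$ is a scalar $c_l\ne0$. Then $\phi_l(X)\phi_l(X')=\phi_{2l}(XX')=c_l\phi_l(XX')$. Thus $\phi_l/c_l$ is an isomorphism of matrix algebras, and has the form $X\mapsto SXS^{-1}$. Finally,
$$c_l^2w'_\mu=\phi_{2l+1}(w_\mu)=c_{l+1}\phi_l(w_\mu)=c_{l+1}c_l\,Sw_\mu S^{-1}.$$
Put $c=c_{l+1}/c_l$. Both transfer maps have spectral radius $1$, so $|c|=1$. ∎

## 3. The matrices of one edge

For a state $\psi$, let $\mathcal N_l(\psi)=\{f\in F_l:\psi(|f\rangle\langle f|)=0\}$. This is the kernel of its density matrix on $[0,l-1]$. For states of the left half-chain we use $[-l,-1]$ instead.

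**Proposition 3.** *There are a tuple $v$ on a finite-dimensional Hilbert space $V$, a density matrix $\rho$ on $V$ with support projection $p$, and $0<\theta<1$, such that:*

*(a) $T_v(1)=1$ and $T_v^l(X)\to\operatorname{Tr}(\rho X)1$;*

*(b) $J_l(v)=\mathcal N_l(\omega_R)\subset\mathcal N_l(\psi)$ for all $\psi\in\mathcal S_R(H)$, and $\mathcal N_l(\omega_\infty)=\{f\in F_l:pf(v)=0\}$;*

*(c) $\bigcap_\mu\ker v_\mu=0$;*

*(d) $\sum_{|\alpha|=l}\|v_\alpha(1-p)\|_2^2\le C\theta^l$;*

*(e) $\|X(1-p)\|_2^2\le C\theta^l\|X\|_2^2$ for all $X\in\mathcal K_l(v)$.*

*Proof.* The density matrix on $[0,N-1]$ of any $\psi\in\mathcal S_R(H)$ is at most $G_N\le d_1G_N/\operatorname{Tr}G_N$. Letting $N\to\infty$ in (A4) gives
$$\psi\le d_1\omega_R.\tag{5}$$
Since $\omega_R$ is a factor state, all states in $\mathcal S_R(H)$ are quasi-equivalent.

The set $\mathcal S_R(H)$ is a nonempty closed face of the state space, so it contains a pure state. Let $(\mathcal H,\pi)$ be its GNS representation, and put $V=\bigcap_{x\ge0}\ker\pi(h_x)\neq0$. The states $\psi\in\mathcal S_R(H)$ then correspond bijectively and isometrically to the density matrices $\rho_\psi$ on $V$. Their restrictions to any long interval span a space of dimension at most $d_1^2$. Finitely many linearly independent states stay independent on a long enough interval, so $\dim V\le d_1$.

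Splitting off the first site identifies $\mathcal A_{[0,\infty)}$ with $M_n\otimes\mathcal A_{[0,\infty)}$. Accordingly $\pi\cong\mathrm{id}\otimes\pi'$ with $\pi'$ irreducible, and $V\subset\mathbb C^n\otimes V'$, where $V'=\bigcap_{x\ge0}\ker\pi'(h_x)$. As $V'\ne0$, the representation $\pi'$ is the GNS representation of a state in $\mathcal S_R(H)$. Hence $\pi'\cong\pi$. We obtain a unitary $U:\mathcal H\to\mathbb C^n\otimes\mathcal H$ with
$$U\pi(a\otimes A)U^*=a\otimes\pi(A),\qquad UV\subset\mathbb C^n\otimes V.$$
Define $v$ by $U\xi=\sum_\mu t_\mu\otimes v_\mu^*\xi$ for $\xi\in V$. Then $T_v(1)=1$, and iterating $U$ gives
$$\psi(|f\rangle\langle f|)=\operatorname{Tr}\big(\rho_\psi f(v)f(v)^*\big),\qquad \rho_{\psi\circ\tau_l}=\sum_{|\alpha|=l}v_\alpha^*\rho_\psi v_\alpha.\tag{6}$$
Let $\rho$ represent the restriction of $\omega_\infty$ to $[0,\infty)$.

(a) Extend $\psi\in\mathcal S_R(H)$ to the whole chain. Every weak\* limit point of $\psi\circ\tau_l$ as $l\to\infty$ vanishes on all $h_x$, and so equals $\omega_\infty$ by (A3). Since $V$ is finite-dimensional, $\rho_{\psi\circ\tau_l}\to\rho$. By (6), this is (a).

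(b) This follows from (5) and (6).

(c) Suppose a unit vector $\eta$ is killed by every $v_\mu$, and take $\rho_\psi=|\eta\rangle\langle\eta|$. By (6), $\rho_{\psi\circ\tau_l}\eta=0$ for every $l\ge1$. The two density matrices have orthogonal supports, so $\|\psi-\psi\circ\tau_l\|=2$. This contradicts (A5).

(d) The sum is $\operatorname{Tr}T_v^l(1-p)$, which tends to $0$ exponentially by (a).

(e) Write $X=f(v)$ with $f\perp J_l(v)=\mathcal N_l(\omega_R)$. By (A4) and (6),
$$\kappa\|f\|^2\le\omega_R(|f\rangle\langle f|)\le\|X\|_2^2.$$
By Cauchy–Schwarz and (d), $\|X(1-p)\|_2^2\le C\theta^l\|f\|^2$. ∎

## 4. The normal form

**Proposition 4.** *In a suitable basis of $V$, not necessarily orthonormal, $v$ is in ClassA with $k_L=0$, and $p=1\otimes E_{00}$.*

*Proof.* Write $\mathcal K_l=\mathcal K_l(v)$. There is $l_0$ such that
$$\mathcal K_l\to\operatorname{End}(V)p,\quad X\mapsto Xp,\quad\text{is bijective for all }l\ge l_0.\tag{7}$$
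It is onto by Lemma 1(b), and one-to-one by Proposition 3(e).

*Step 1: an invertible matrix $z$.* For $l\ge l_0$, let $z_l\in\mathcal K_l$ be the unique element with $z_lp=p$. Since $(Xz_l)p=Xp$, (7) gives
$$\mathcal K_{k+l}=\mathcal K_kz_l,\qquad z_{k+l}=z_kz_l\qquad(k,l\ge l_0).\tag{8}$$
Suppose $z_l\xi=0$ with $\xi\ne0$. Then $\mathcal K_{2l}\xi=0$ by (8). So there is a longest word $\alpha$, possibly empty, with $v_\alpha\xi\ne0$. Every $v_\mu$ kills $v_\alpha\xi$, contradicting Proposition 3(c). Hence every $z_l$ is invertible.

The $z_l$ commute by (8). Put $z=z_{l_0+1}z_{l_0}^{-1}$. Then $zz_l=z_{l+1}$, so $z^lz_l=z_{2l}=z_l^2$, and therefore $z_l=z^l$. Proposition 3(e) gives
$$\|z^l-p\|_2=\|z_l(1-p)\|_2\le C\theta^{l/2}\big(\|p\|_2+\|z^l-p\|_2\big).$$
Thus $z^l\to p$. In particular $zp=pz=p$.

*Step 2: an algebra $\mathcal R$.* By (8), the space $\mathcal R=\mathcal K_lz^{-l}$ does not depend on $l\ge l_0$. It contains $1$. For $k\ge l_0$, the inclusion $z^k\mathcal K_l\subset\mathcal K_{k+l}$ gives $z^k\mathcal Rz^{-k}\subset\mathcal R$, with equality by dimension. Taking two consecutive values of $k$ gives $z\mathcal Rz^{-1}=\mathcal R$.

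Now $\mathcal K_l\mathcal K_l\subset\mathcal K_{2l}$ shows that $\mathcal R$ is an algebra, and $v_\mu z^l\in\mathcal K_{l+1}$ shows that $v_\mu\in\mathcal Rz$. By (7), $r\mapsto rp$ is a bijection from $\mathcal R$ to $\operatorname{End}(V)p$.

*Step 3: a tensor factorization.* Let $n_0=\operatorname{rank}p$. For $a\in p\operatorname{End}(V)p\cong M_{n_0}$, let $\hat a\in\mathcal R$ be the unique element with $\hat ap=a$. We have $\hat a\hat bp=ab$, $\hat p=1$ and $z\hat az^{-1}p=a$. By uniqueness, $a\mapsto\hat a$ is a unital representation of $M_{n_0}$ that commutes with $z$.

We can therefore write $V=\mathbb C^{n_0}\otimes W$ with
$$\hat a=a\otimes1,\qquad z=1\otimes Z,\qquad\mathcal R=M_{n_0}\otimes\mathcal D,$$
where $\mathcal D\subset\operatorname{End}(W)$ is a unital algebra and $Z\mathcal DZ^{-1}=\mathcal D$. In this notation $v$ satisfies (3). It remains to see that $Z$ and $\mathcal D$ come from data as in §1.

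*Step 4: a Jordan basis.* Since $1\otimes Z^l\to p$, the powers of $Z$ converge to an idempotent of rank one. So $Z$ has a simple eigenvalue $1$, with eigenvector $\varphi_0$ say, and its other eigenvalues satisfy $0<|\lambda|<1$.

By Step 2, $D\mapsto D\varphi_0$ is a bijection from $\mathcal D$ to $W$. Denote its inverse by $\xi\mapsto D(\xi)$. Applying both sides to $\varphi_0$ verifies
$$D(\varphi_0)=1,\qquad D(\xi)D(\eta)=D(D(\xi)\eta),\qquad ZD(\xi)Z^{-1}=D(Z\xi).\tag{9}$$
The last identity says that $\xi\otimes\eta\mapsto D(\xi)\eta$ intertwines $Z\otimes Z$ with $Z$. Hence the generalized eigenspaces $W_\lambda$ of $Z$ satisfy
$$D(W_\lambda)W_{\lambda'}\subset W_{\lambda\lambda'}.\tag{10}$$

Choose a Jordan basis $\varphi_{-k_R},\dots,\varphi_0$ in which $Z$ is upper triangular and the moduli of its diagonal entries $\lambda_i$ are nondecreasing. Let $\Lambda$ be the diagonal part of $Z$, and put
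$$Y=\Lambda^{-1}Z-1,\qquad D_a=D(\varphi_{-a}).$$
Then $\Lambda$ and $Y$ have the required properties, $p=1\otimes E_{00}$, and $\mathcal D=\operatorname{span}\{1,D_a\}$.

The first relation in (1) is the definition of $D_a$. By (10), $D_a\varphi_j\in W_{\lambda_{-a}\lambda_j}$, which is the second relation. Since $|\lambda_{-a}\lambda_j|<|\lambda_j|$, it also shows that $D_a$ is strictly upper triangular. By (9), $D_aD_{a'}=D(D_a\varphi_{-a'})$ then lies in $\operatorname{span}\{D_1,\dots,D_{k_R}\}$. Finally, $Z^lD_aZ^{-l}=D(Z^l\varphi_{-a})$ is the third relation. The spectral radius of $T_v$ is $1$ by Proposition 3(a). ∎

## 5. Gluing the two edges

From now on we write $v$ in the basis of Proposition 4 and declare that basis orthonormal. This replaces $v$ by a similar tuple. It is still mixing, $T_v$ has a positive definite fixed point $e$, and Proposition 3(b), (d) and (7) still hold. In blocks corresponding to $1-p$ and $p$,
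$$v_\mu=\begin{pmatrix}v^-_\mu&v'_\mu\\0&w_\mu\end{pmatrix}.$$
The tuple $w$ is mixing, because $T_w^l(pXp)=pT_v^l(X)p$ and $T_w$ fixes $pep\ne0$. Also $\mathcal K_l(w)=M_{n_0}$ for large $l$ by (7), and $J_l(w)=\mathcal N_l(\omega_\infty)$ by Proposition 3(b).

The hypotheses are invariant under the reflection $x\mapsto-1-x$. Apply everything above to the reflected chain, transpose the resulting matrices, and rename each index $i$ of the second tensor factor as $-i$. Transposition reverses products, so it undoes the reflection and turns (1) into (2). We obtain a ClassA tuple with $k_R=0$,
$$u_\mu=\begin{pmatrix}w'_\mu&u'_\mu\\0&u^+_\mu\end{pmatrix},$$
with $J_l(u)=\mathcal N_l(\omega_L)$ and $J_l(w')=\mathcal N_l(\omega_\infty)$.

Lemma 2 applies to $w$ and $w'$. After multiplying $u$ by a phase and conjugating it on the first tensor factor, we may assume $w'=w$. The resulting tuples have the following properties.

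- **(P1)** $J_l(v)=\mathcal N_l(\omega_R)\subset\mathcal N_l(\psi)$ for $\psi\in\mathcal S_R(H)$, and $J_l(u)=\mathcal N_l(\omega_L)\subset\mathcal N_l(\psi)$ for $\psi\in\mathcal S_L(H)$.
- **(P2)** $\sum_\mu v_\mu ev_\mu^*=e$ and $\sum_\mu u_\mu^*\sigma u_\mu=\sigma$ for some positive definite $e,\sigma$.
- **(P3)** $\sum_{|\alpha|=l}\big(\|v^-_\alpha\|_2^2+\|u^+_\alpha\|_2^2\big)\le C\theta^l$ for some $0<\theta<1$ and all $l\ge0$.
- **(P4)** For large $l$ and $f\in F_l$, $f(v)p=0$ implies $f(v)=0$, and $pf(u)=0$ implies $f(u)=0$.

Define
$$B_\mu=\begin{pmatrix}v^-_\mu&v'_\mu&0\\0&w_\mu&u'_\mu\\0&0&u^+_\mu\end{pmatrix}.$$
We extend smaller matrices by zero, and write $P_R,P_L$ also for $1\otimes P_R,1\otimes P_L$. Then $p=P_RP_L$ and
$$f(B)P_R=f(v),\qquad P_Lf(B)=f(u).\tag{11}$$

**Proposition 5.** *$B$ is in ClassA, and Lemma 1 applies to $B$ with $P=P_R$ and $Q=P_L$.*

*Proof.* In the data of each edge, row and column $0$ of $Y$ vanish, because $Y$ is strictly triangular and commutes with $\Lambda$. So the two sets of data join at the index $0$ to form data with $Z=Z_-\oplus1\oplus Z_+$. For suitable $x_{\mu a},y_{\mu b}\in M_{n_0}$,
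$$B_\mu=v_\mu+u_\mu-w_\mu\otimes E_{00}=w_\mu\otimes Z+\sum_ax_{\mu a}\otimes D_aZ+\sum_by_{\mu b}\otimes D'_bZ.$$
Thus the first condition in (3) holds, and hence so does (4).

The matrix $\sum_\mu B_\mu\otimes\overline{B_\mu}$ of $T_B$ is block triangular. Its nine diagonal blocks are $\sum_\mu b_\mu\otimes\overline{b'_\mu}$ with $b,b'\in\{v^-,w,u^+\}$. The $l$-th power of such a block has norm at most
$$\Big(\sum_{|\alpha|=l}\|b_\alpha\|_2^2\Big)^{1/2}\Big(\sum_{|\alpha|=l}\|b'_\alpha\|_2^2\Big)^{1/2}.$$
The sum for $w$ is $\operatorname{Tr}T_w^l(1)$, which is bounded. So by (P3), every block except $T_w$ has spectral radius less than $1$. Hence $B$ is mixing, and $T_B$ has spectral radius $1$.

By (11) and (P2), $e$ is a fixed point of $T_B$ and $\sigma$ is a fixed point of its adjoint. After rescaling $\sigma$, we therefore have $T_B^l(X)\to\operatorname{Tr}(\sigma X)e$. The supports of $e$ and $\sigma$ are $P_R$ and $P_L$. For large $l$, Lemma 1(b) gives
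$$\dim\mathcal K_l(B)\ge\operatorname{rank}P_R\cdot\operatorname{rank}P_L=d.$$
So the inclusion (4) is an equality. ∎

## 6. Comparing the ground spaces

**Lemma 6.** *If $N\ge m_1\ge2l_B$, then $\ker H^{m_1,B}_N=\operatorname{Ran}G_{N,B}$.*

*Proof.* Write $J_N=J_N(B)$ and $l=l_B$. Choose $g\in F_l$ with $g(B)=1\otimes Z^l$. For $N\ge2l$, (3) gives $F_N=F_{N-l}\,g+J_N$. Hence
$$F_{N+1}=F_{N+1-l}\,g+F_1J_N.$$
Decompose $f\in J_{N+1}$ accordingly as $f'g+f''$. Since $g(B)$ is invertible, $f'(B)=0$, and so $f'g\in J_NF_1$. Thus $J_{N+1}=J_NF_1+F_1J_N$, the other inclusion being obvious. By induction,
$$J_N=\sum_{x=0}^{N-m_1}F_xJ_{m_1}F_{N-m_1-x}.$$
Take orthogonal complements. ∎

**Lemma 7.** *For large $N$, $\operatorname{Tr}(G_{N,B}H_N)\le CN\theta^N$.*

*Proof.* By Lemma 1(a) and $\operatorname{rank}G_{N,B}=d$, every unit vector in $\operatorname{Ran}G_{N,B}$ has the form $\Gamma_NX$ with $\|X\|_2\le C$. Hence $\|G_{N,B}f\|\le C\|f(B)\|_2$ for all $f\in F_N$.

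Write $h=\sum_k|f_k\rangle\langle f_k|$. Since $\omega_R$ and $\omega_L$ have zero energy, (P1) gives $f_k(v)=0$ and $f_k(u)=0$. By (11), only the upper right block of $f_k(B)$ can be nonzero. Summing over $|\alpha|=x$ and $|\beta|=N-m-x$, and using (P3), we get
$$\operatorname{Tr}(G_{N,B}h_x)=\sum_{k,\alpha,\beta}\|G_{N,B}(t_\alpha f_kt_\beta)\|^2\le C\sum_{k,\alpha,\beta}\|B_\alpha f_k(B)B_\beta\|_2^2\le C\sum_{\alpha,\beta}\|v^-_\alpha\|_2^2\|u^+_\beta\|_2^2\le C\theta^{N-m}.$$
Now sum over $x$. ∎

**Lemma 8.** *For large $N$, $\operatorname{rank}G_N\le d$.*

*Proof.* Write $N=l_1+l_2+l_3$ with each part at least $\lfloor N/3\rfloor$, and put
$$\mathcal U_R=J_{l_1+l_2}(v)F_{l_3},\qquad\mathcal U_L=F_{l_1}J_{l_2+l_3}(u).$$
If $A$ is the projection onto $\mathcal U_R$, then (P1), (A1) and (A4) give $\|G_NA\|^2\le\operatorname{Tr}G_NA\le d_1\varepsilon_{l_3}$. The same argument applies to $\mathcal U_L$. So, as $N\to\infty$,
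$$\|G_Nf\|\le o(1)\|f\|\quad\text{uniformly for }f\in\mathcal U_R\cup\mathcal U_L.\tag{12}$$

Let $i$ and $j$ label the standard basis vectors of $\operatorname{Ran}P_R$ and $\operatorname{Ran}P_L$ respectively. Let $q,r$ label those of $\operatorname{Ran}p$, and fix one such label $q_0$. For large $l$, Lemma 1(b) provides $g^{(l)}_{ij}\in F_l$ with
$$P_R\,g^{(l)}_{ij}(B)\,P_L=|i\rangle\langle j|,\qquad\|g^{(l)}_{ij}\|\le C.$$
By (11),
$$g^{(l)}_{iq}(v)\,p=|i\rangle\langle q|,\qquad p\,g^{(l)}_{rj}(u)=|r\rangle\langle j|.\tag{13}$$
Define operators on $F_{l_1}$ and on $F_{l_2+l_3}$ by
$$\Pi f=\sum_{i,q}f(v)_{iq}\,g^{(l_1)}_{iq},\qquad\Pi'f=\sum_{r,j}f(u)_{rj}\,g^{(l_2+l_3)}_{rj}.$$
The coefficient functionals are bounded uniformly in $N$, by Lemma 1 and (11). By (13) and (P4), $1-\Pi$ maps into $J_{l_1}(v)$ and $1-\Pi'$ maps into $J_{l_2+l_3}(u)$. Therefore the two terms on the right of
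$$1-\Pi\otimes\Pi'=(1-\Pi)\otimes1+\Pi\otimes(1-\Pi')$$
map into $\mathcal U_R$ and $\mathcal U_L$ respectively. By (12), $\|G_N-G_N(\Pi\otimes\Pi')\|\to0$.

Each vector $(\Pi\otimes\Pi')f$ is a combination of the products $g^{(l_1)}_{iq}g^{(l_2+l_3)}_{rj}$, with coefficients linear in $f$ and bounded by $C\|f\|$. Again by (13) and (P4),
$$g^{(l_2+l_3)}_{rj}-g^{(l_2)}_{rq_0}g^{(l_3)}_{q_0j}\in J_{l_2+l_3}(u),\qquad g^{(l_1)}_{iq}g^{(l_2)}_{rq_0}-\delta_{qr}\,g^{(l_1+l_2)}_{iq_0}\in J_{l_1+l_2}(v).$$
Two applications of (12) now give
$$G_N\big(g^{(l_1)}_{iq}g^{(l_2+l_3)}_{rj}\big)=\delta_{qr}\,G_N\big(g^{(l_1+l_2)}_{iq_0}g^{(l_3)}_{q_0j}\big)+o(1).$$
There are only $d$ pairs $(i,j)$. So $G_N$ is within $o(1)$ in norm of an operator of rank at most $d$. Once the distance is less than $1$, that operator is injective on $\operatorname{Ran}G_N$, which proves the lemma. ∎

### Proof of the Theorem

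Take $B$ from Proposition 5.

**Part 1.** Let $m_1\ge2l_B$ and $\psi\in\mathcal S_\#(H^{m_1,B})$. By Lemma 6, the density matrix of $\psi$ on any interval of length $N\ge m_1$ in its region is at most the corresponding translate of $G_{N,B}$. Given a term $h_x$ in the region, choose such an interval containing its support. Lemma 7 gives $\psi(h_x)\le CN\theta^N$ for all large $N$, so $\psi(h_x)=0$. Hence $\mathcal S_\#(H^{m_1,B})\subset\mathcal S_\#(H)$.

For $\#=\mathbb Z$, equality follows from (A3), since the smaller set is nonempty by compactness. For $\psi\in\mathcal S_R(H)$, (11) and (P1) give $J_N(B)\subset J_N(v)\subset\mathcal N_N(\psi)$. So the restriction of $\psi$ to $[0,N-1]$ is supported in $\operatorname{Ran}G_{N,B}=\ker H_N^{m_1,B}$ for all $N\ge m_1$. Thus $\psi\in\mathcal S_R(H^{m_1,B})$. The case $\#=L$ is the same, with $u$ in place of $v$.

**Part 2.** Put $\eta_N=\|(1-G_N)G_{N,B}\|$. By (A2) and Lemma 7, for large $N$,
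$$\gamma\,\eta_N^2\le\operatorname{Tr}(G_{N,B}H_N)\le CN\theta^N.$$
In particular $\eta_N<1$ for large $N$. The map $G_N:\operatorname{Ran}G_{N,B}\to\operatorname{Ran}G_N$ is then bounded below by $(1-\eta_N^2)^{1/2}$, and it is bijective by Lemma 8. Its adjoint $G_{N,B}:\operatorname{Ran}G_N\to\operatorname{Ran}G_{N,B}$ therefore has the same lower bound, which means $\|(1-G_{N,B})G_N\|\le\eta_N$. Hence
$$\|G_N-G_{N,B}\|\le\|G_N(1-G_{N,B})\|+\|(1-G_N)G_{N,B}\|\le2\eta_N\le Cs^N$$
for any fixed $s\in(\sqrt\theta,1)$. ∎
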